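\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{A short proof of Gorodnik's criterion\\ for systems of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\maketitle

\begin{abstract}
Let $Q_1,\ldots,Q_t$ be real quadratic forms whose zero hypersurfaces meet
transversally along lines. Gorodnik proved that these forms take
simultaneously small values at nonzero integer vectors if and only if one of
the lines is well approximable of order one. We deduce this theorem from a
difference-of-squares identity and compactness. We also include short proofs
of his criterion for tangent hypersurfaces and of the resulting statements
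on Haar measure and Hausdorff dimension.
\end{abstract}

\section{Introduction}

The Oppenheim conjecture, settled by Margulis \cite{mar}, says that a real
nondegenerate indefinite quadratic form in $d\ge 3$ variables takes
arbitrarily small values on $\Z^d-\{\bar 0\}$ unless it is a multiple of a
rational form. For a system of real quadratic forms $Q_1,\ldots,Q_t$, the
corresponding property is
\begin{equation}\label{small}
\inf_{\bar x\in\Z^d-\{\bar 0\}}\ \max_{1\le j\le t}|Q_j(\bar x)|=0.
\end{equation}
M\"uller \cite{mul} established (\ref{small}) for a large class of systems in
many variables; see \cite{bgh} for further references. Gorodnik \cite{gor}
found that when the hypersurfaces $\{Q_j=0\}$ have a small intersection,
(\ref{small}) is governed by rational approximation. A vector
$\bar\alpha\in\R^m$ is called {\bf well approximable of order one} if
$$
q_n\|\bar p_n-q_n\bar\alpha\|\to 0
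$$
for some $\bar p_n\in\Z^m$ and some integers $q_n\ge 1$. The purpose of this
note is to give a short proof of the main theorem of \cite{gor}.

\begin{thm}[{\cite[Theorem 1]{gor}}]\label{main}
Let $d\ge 3$, and let $Q_1,\ldots,Q_t$ be nondegenerate indefinite quadratic
forms on $\R^d$ with a common zero other than $\bar 0$. Assume that at each
such zero the normal vectors $\nabla Q_1,\ldots,\nabla Q_t$ span a space of
dimension $d-1$. Then (\ref{small}) is equivalent to the existence of a
common zero $\bar v$ and an index $k\in\{1,\ldots,d\}$ such that $v_k\ne 0$
and $(v_i/v_k\colon i\ne k)$ is well approximable of order one.
\end{thm}

(In the arXiv version of \cite{gor} the range of this index is misprinted as
$1,\ldots,t$; compare Lemma 8 there.)

The only earlier proof known to us is the original one
\cite[Lemmas 6--8]{gor}. It bounds the diameters of slices of the region
$\{\max_j|Q_j|\le\varepsilon\}$ near a line of zeros, and finds the shape of
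these slices by comparing Riemannian metrics. It then converts a condition
on orthogonal projections into one on coordinates. Bounded sequences of
integer vectors are treated separately.

We keep two ideas from that proof: to pass to a limiting direction, and to
compare the values of the forms with the length of a vector times its
distance from a line of zeros. But we normalize an integer vector by one of
its own coordinates. The comparison then becomes the exact identity
(\ref{key}) below, and none of the steps just listed is needed. The model
for this identity is Liouville's argument \cite{lio}, in which one divides a
polynomial by the linear factor belonging to a root. Its use for a binary
quadratic form is classical; see \cite[Ch.~II]{cas} and \cite{dan00}.

We also treat the companion results of \cite{gor} on tangency and on typical
systems. Suppose that the hypersurfaces $\{Q_j=0\}$ all pass through
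$\bar f_1\ne\bar 0$ and share a tangent hyperplane there. Extend $\bar f_1$
to a basis $\bar f_1,\ldots,\bar f_d$ of $\R^d$ in which the vectors
$\bar f_i$, $i\ne 2$, span this hyperplane, and let
$a_s=\mathrm{diag}(e^{-s},e^s,1,\ldots,1)$ in this basis. We view
$X=\SL(d,\R)/\SL(d,\Z)$ as the space of lattices of covolume one.

\begin{thm}[{\cite[Theorem 2]{gor}}]\label{tangent}
Let $d\ge 3$, and let $Q_1,\ldots,Q_t$ be nondegenerate indefinite quadratic
forms on $\R^d$ that are tangent at $\bar f_1$ as above. If
$\{a_s\Z^d\colon s>0\}$ is not relatively compact in $X$, then (\ref{small})
holds. The converse is true provided that some real linear combination of
the $Q_j$ is semidefinite of rank $d-1$.
\end{thm}

Let $\Delta$ be the set of $g\in\GL(d,\R)$ for which the forms
$Q_j(g\bar x)$ satisfy (\ref{small}).

\begin{cor}[{\cite[Corollary 3]{gor}}]\label{metric}
\leavevmode
\begin{enumerate}
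\item[(i)] In the setting of Theorem \ref{main}, $\Delta$ is a Haar null set
of Hausdorff dimension $d^2-\frac{d-2}{2}$.
\item[(ii)] In the setting of Theorem \ref{tangent}, $\GL(d,\R)-\Delta$ is a
Haar null set. Its Hausdorff dimension is $d^2$ if some real linear
combination of the $Q_j$ is semidefinite of rank $d-1$.
\end{enumerate}
\end{cor}

Our proofs of Theorem \ref{tangent} and Corollary \ref{metric} are condensed
versions of those in \cite{gor}, which in the tangent case build on ideas of
Dani \cite{dan85,dan86}. We do not discuss the complementary Theorem 4 and
Corollary 5 of \cite{gor}. All proofs are in Section 2, and Section 3 recalls
two questions that they do not settle.

\section{Proofs}

The proof of Theorem \ref{main} uses no outside results. Theorem
\ref{tangent} uses Mahler's criterion, and Corollary \ref{metric} uses the
same three metric theorems as \cite{gor}. These are stated where they are
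needed.

Put $Q=(Q_1,\ldots,Q_t)$, and let $B\colon\R^d\times\R^d\to\R^t$ be the
symmetric bilinear map with $B(\bar x,\bar x)=Q(\bar x)$. Thus (\ref{small})
means that $Q(\bar x_n)\to\bar 0$ for some $\bar x_n\in\Z^d-\{\bar 0\}$. The
matrix of the linear map $B(2\bar v,\cdot)$ has rows $\nabla Q_j(\bar v)$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bar v$ be a zero of $Q$, scaled so that $v_k=1$. For $\bar x\in\Z^d$
with $k$-th coordinate $q\ge 1$, put
$$
\bar z=q(\bar x-q\bar v).
$$
Then $z_k=0$, and the other coordinates of $\bar z$ are $q(x_i-qv_i)$. So
$(v_i\colon i\ne k)$ is well approximable of order one exactly when
$\bar z_n\to\bar 0$ for some sequence of such vectors $\bar x_n$. Since
$Q(q\bar v)=\bar 0$, a difference of squares gives
\begin{equation}\label{key}
Q(\bar x)=B(\bar x+q\bar v,\ \bar x-q\bar v)
=B\Bigl(\frac{\bar x}{q}+\bar v,\ \bar z\Bigr).
\end{equation}

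If $\bar z_n\to\bar 0$, then $\bar x_n/q_n=\bar v+\bar z_n/q_n^2\to\bar v$.
Hence $Q(\bar x_n)\to B(2\bar v,\bar 0)=\bar 0$ by (\ref{key}), and
(\ref{small}) holds.

Conversely, let $Q(\bar x_n)\to\bar 0$ with $\bar x_n\in\Z^d-\{\bar 0\}$.
After passing to a subsequence and changing signs, we may assume that a
coordinate of $\bar x_n$ of largest absolute value occurs in a fixed
position $k$ and equals $q_n\ge 1$. We may also assume that the vectors
$\bar x_n/q_n\in[-1,1]^d$ converge. Their limit $\bar v$ satisfies $v_k=1$
and $Q(\bar v)=\lim q_n^{-2}Q(\bar x_n)=\bar 0$.

By hypothesis $B(2\bar v,\cdot)$ has rank $d-1$. It vanishes at $\bar v$, so
its kernel is $\R\bar v$, and it is injective on the hyperplane $\{z_k=0\}$.
As the unit sphere of this hyperplane is compact, there is $c>0$ such that
\begin{equation}\label{lower}
\|B(\bar w,\bar z)\|\ge c\|\bar z\|
\quad\text{whenever $z_k=0$ and $\bar w$ is close enough to $2\bar v$.}
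\end{equation}
Now $\bar x_n/q_n+\bar v\to 2\bar v$, so (\ref{key}) and (\ref{lower}) give
$c\|\bar z_n\|\le\|Q(\bar x_n)\|$ for large $n$. Hence $\bar z_n\to\bar 0$,
and $(v_i\colon i\ne k)$ is well approximable of order one.
\end{proof}

\begin{remark}
The proof does not require the forms to be nondegenerate or indefinite, and
it is valid for $d=2$ as well.
\end{remark}

Mahler's criterion \cite[Ch.~V]{cas2} says that a subset of $X$ fails to be
relatively compact if and only if its lattices contain arbitrarily short
nonzero vectors.

\begin{proof}[Proof of Theorem \ref{tangent}]
Write $\bar x=y_1\bar f_1+\bar y$, where $\bar y=\sum_{i\ge 2}y_i\bar f_i$.
Tangency gives $B(\bar f_1,\bar f_i)=\bar 0$ for $i\ne 2$, and then
$\bar b=2B(\bar f_1,\bar f_2)$ is nonzero because $Q_1$ is nondegenerate.
Thus
\begin{equation}\label{expand}
Q(\bar x)=y_1y_2\,\bar b+Q(\bar y).
\end{equation}
For a sequence $\bar x_n\in\Z^d-\{\bar 0\}$, consider the condition
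\begin{equation}\label{cusp}
y_1y_2\to 0\quad\text{and}\quad\bar y\to\bar 0,
\end{equation}
where the index $n$ is omitted from the coordinates.

If $a_{s_n}\bar x_n\to\bar 0$ with $s_n>0$, then (\ref{cusp}) holds, since
$a_{s_n}$ preserves $y_1y_2,y_3,\ldots,y_d$ and does not decrease $|y_2|$.
Conversely, given (\ref{cusp}), set $\delta_n=|y_1y_2|^{1/2}+1/n$ and define
$s_n>0$ by $e^{s_n}=2+|y_1|/\delta_n$. Then
$$
e^{-s_n}|y_1|\le\delta_n\quad\text{and}\quad e^{s_n}|y_2|\le 2|y_2|+\delta_n,
$$
so $a_{s_n}\bar x_n\to\bar 0$. By Mahler's criterion, the semiorbit is
therefore not relatively compact if and only if some sequence satisfies
(\ref{cusp}).

By (\ref{expand}), condition (\ref{cusp}) implies $Q(\bar x_n)\to\bar 0$.
Now let $P$ be a linear combination of the $Q_j$ that is semidefinite of
rank $d-1$. Its zero set is its radical, a line, and this line contains
$\bar f_1$. So $|P(\bar x)|=|P(\bar y)|\ge c\|\bar y\|^2$ for some $c>0$.
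Hence $Q(\bar x_n)\to\bar 0$ forces $\bar y\to\bar 0$, and then $y_1y_2\to0$
by (\ref{expand}).
\end{proof}

For the corollary we need the following facts, in which $\dim$ denotes
Hausdorff dimension.

\begin{enumerate}
\item[(A)] (Jarn\'\i k \cite{jar}.) For $r>1/m$, let $W_r$ be the set of
$\bar\alpha\in\R^m$ such that $\|\bar p-q\bar\alpha\|<q^{-r}$ for infinitely
many $(\bar p,q)\in\Z^m\times\Z_{>0}$. Then $\dim W_r=\frac{m+1}{r+1}$.
\item[(B)] (Moore; see \cite[Theorem 2.2.6]{zim}.) The flow $a_s$ on $X$ is
ergodic. In particular, almost every positive semiorbit is dense.
\item[(C)] (Kleinbock and Margulis \cite{km}.) The points of $X$ with
relatively compact $a_s$-orbit form a set of dimension $d^2-1$.
\item[(D)] Under a surjective smooth submersion of manifolds with
$l$-dimensional fibers, the preimage of a null set is null, and the preimage
of a nonempty Borel set $A$ has dimension $\dim A+l$. Indeed, a submersion is
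locally a projection, so this follows from Fubini's theorem and the formula
$\dim(A\times[0,1]^l)=\dim A+l$ \cite[Ch.~7]{fal}.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{metric}]
(i) Let $W\subset\R^{d-1}$ be the set of well approximable vectors of order
one. Then $W_r\subseteq W\subseteq W_1$ for all $r>1$, so $\dim W=d/2$ by (A).

Let $\bar v$ be a zero of $Q$ with $v_k=1$. If $\bar u$ is close to $\bar v$
and $u_k=1$, then (\ref{lower}) gives
$$
\|Q(\bar u)\|=\|B(\bar u+\bar v,\bar u-\bar v)\|\ge c\|\bar u-\bar v\|.
$$
So the zeros of $Q$ in projective space are isolated, and by compactness
there are finitely many. Choose a representative $\bar v$ of each one. The
forms $Q_j(g\bar x)$ again satisfy the hypotheses of Theorem \ref{main}, and
their common zeros are the multiples of the vectors $g^{-1}\bar v$. Hence
$\Delta$ is the union of the finitely many sets $\pi_{\bar v,k}^{-1}(W)$,
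where
$$
\pi_{\bar v,k}(g)=
\left(\frac{(g^{-1}\bar v)_i}{(g^{-1}\bar v)_k}\colon i\ne k\right)
$$
is defined on the open set where the denominator is nonzero. The map
$g\mapsto g^{-1}\bar v$ is a submersion onto $\R^d-\{\bar 0\}$, so
$\pi_{\bar v,k}$ is a submersion onto $\R^{d-1}$. By (D),
$$
\dim\Delta=\frac d2+d^2-(d-1)=d^2-\frac{d-2}{2}.
$$
This is less than $d^2$, so $\Delta$ is null.

(ii) Let $E\subset X$ be the set of lattices whose positive semiorbit is
relatively compact. By (B) and (C), $E$ is null and $\dim E=d^2-1$. The map
$\pi(g)=|\det g|^{-1/d}g\Z^d$ is a submersion of $\GL(d,\R)$ onto $X$. By
homogeneity, $g\in\Delta$ if and only if (\ref{small}) holds with the
lattice $\pi(g)$ in place of $\Z^d$. The proof of Theorem \ref{tangent}
applies unchanged to every lattice in $X$. It shows that
$\GL(d,\R)-\Delta\subseteq\pi^{-1}(E)$, with equality when a semidefinite
combination of rank $d-1$ exists. Both assertions now follow from (D).
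\end{proof}

\section{Open Problems}

Gorodnik \cite[Section 3]{gor} asks for a description of $\Delta$ when the
normal vectors at a common zero span a space of dimension strictly between
$1$ and $d-1$. Identity (\ref{key}) is still available in that case, so a
common zero that is well approximable of order one still yields
(\ref{small}). However, (\ref{lower}) fails, because the kernel of
$B(2\bar v,\cdot)$ is larger than $\R\bar v$. Our proof then gives no
converse.

He also conjectures that, for large $d$, property (\ref{small}) holds for a
pair of nondegenerate forms whenever every nontrivial real linear combination
of them is indefinite, has rank at least $3$, and is not a rational form.
M\"uller's theorem \cite{mul} gives this conclusion when all these
combinations have rank greater than $16$ and the pair has a nonsingular real
zero. The method of this note does not bear on the conjecture.

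\end{document}
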